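\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{definition}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\ISP}{\textsf{ISP}}
\newcommand{\PFA}{\textsf{PFA}}
\newcommand{\ADP}{\textsf{AD}^+}
\newcommand{\ADR}{\textsf{AD}_{\R}}

\begin{document}

\title{Guessing models imply Wilson's conjecture on derived models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Assuming $\ISP$, we prove two theorems about the derived model $D$ at a limit $\kappa$ of Woodin cardinals: (1) $\Theta^D<\kappa^+$, and (2) if $\kappa$ is regular, then $D$ satisfies $\ADR$. Since $\PFA$ implies $\ISP$, these results settle a conjecture of Wilson, the first part of a conjecture of Levinson, Trang, and Wilson \cite{ltw2}, and the regular case of the second part.
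\end{abstract}

\maketitle

Woodin's derived model theorem associates a model of determinacy $D(V,\kappa)$ to every limit $\kappa$ of Woodin cardinals. The ordinal $\Theta$ of this model is at most $\kappa^+$, and equality can hold. T.\ Wilson conjectured that under the Proper Forcing Axiom ($\PFA$), the first member $\Theta_0$ of the Solovay sequence of the derived model is less than $\kappa^+$ (see \cite{ltw1}). D.\ Levinson, N.\ Trang, and Wilson \cite[Conjecture 1.1]{ltw2} made the stronger conjecture that $\PFA$ implies, for every limit $\kappa$ of Woodin cardinals,
\begin{enumerate}
\item $\Theta^{D(V,\kappa)}<\kappa^+$, and
\item $D(V,\kappa)\models\ADR$.
\end{enumerate}

Wilson verified his conjecture when $\cf(\kappa)=\omega$, by means of the covering matrices of M.\ Viale \cite{vialecovering}. In \cite{ltw2}, statement (1) is proven when $\cf(\kappa)=\omega$ and the derived model does not satisfy the Largest Suslin Axiom. For other cofinalities, the known arguments from $\PFA$ use fine structure and assume forms of mouse capturing (\cite{ltw1}, \cite{ltw2}). In particular, (2) is obtained in \cite{ltw2} for regular $\kappa$ under such an assumption.

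We prove (1) for all $\kappa$, and (2) for all regular $\kappa$, with no assumption on the derived model. Statement (2) for singular $\kappa$ remains open. The only consequence of $\PFA$ which we need is $\ISP$, the existence of stationarily many guessing models \cite{vialeweiss}.

Our starting point is the theorem of J.\ Krueger \cite{krueger} that guessing models are internally unbounded. Krueger shows that a chain of length $\omega$ cannot escape from a guessing model: if no countable member of the model catches it cofinally, then its approximations are finite, so the chain is guessed. We apply this idea to a chain of length $\omega_1$ in the Wadge order. The initial segments of the chain are no longer finite, but they have least upper bounds, and internal unboundedness allows the model to identify these bounds. This argument takes the place of the fine structural proof that a hull is full. Internal unboundedness also makes the hull countably closed, which is what we need in order to build Suslin representations.

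\section{Invariance and local determinacy}

Throughout, $\kappa$ is a limit of Woodin cardinals and $G\subseteq\Col(\omega,{<}\kappa)$ is $V$-generic. We argue in $V[G]$, where definitions may use a predicate for $V$. Unless stated otherwise, cardinalities, cofinalities, and $\ISP$ refer to $V$. For $\xi\le\kappa$ let
$$
\R_\xi:=\bigcup\{\omega^\omega\cap V[G\res\eta]:\eta<\xi\},
$$
and let $\R^*:=\R_\kappa$. If $\mu\le\kappa$ is an uncountable strong limit cardinal and $0<\xi<\mu$, then some real in $\R_\mu$ enumerates $\R_\xi$.

The model $V(\R^*)$ consists of the sets which are hereditarily definable from $\R^*$ and members of $V\cup\R^*$. The \emph{derived model} is $D=D(V,\kappa):=L(\mathcal A,\R^*)$, where $\mathcal A$ is the collection of all $B\subseteq\R^*$ in $V(\R^*)$ such that $L(B,\R^*)\models\ADP$. We write $\Theta$ for $\Theta^D$. The collapse is weakly homogeneous by automorphisms which act on each coordinate separately, and therefore:
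\begin{itemize}
\item[(H)] for $\xi<\kappa$, every subset of $V[G\res\xi]$ which is definable from $\langle\R_\eta:\eta\le\kappa\rangle$ and members of $V[G\res\xi]$ belongs to $V[G\res\xi]$.
\end{itemize}

Besides basic consequences of determinacy, such as the Wadge hierarchy, the coding lemma, and countable choice for reals (see \cite{jackson}), we use two standard facts.

\begin{fact}[Woodin; see \cite{steel}, \cite{woodin}]\label{dmt}
The model $D$ satisfies $\ADP$, and its set of reals is $\R^*$. A set $B\subseteq\R^*$ is Suslin and co-Suslin in $D$ iff there are $\xi<\kappa$ and trees $T,S\in V[G\res\xi]$ such that $B=p[T]\cap\R^*=\R^*\setminus p[S]$.
\end{fact}

\begin{fact}[Martin, Steel, Woodin; see \cite{larson}]\label{adr}
Under $\ADP$ and $V=L(P(\R))$, the following are equivalent: (a) $\ADR$; (b) every set of reals is Suslin; (c) every Suslin set is co-Suslin; (d) there is no set of reals $B$ such that every set of reals is ordinal definable from $B$ and a real.
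\end{fact}

The ordinal $\kappa^+$ is a cardinal in $V[G]$, and the Wadge rank maps $P(\R^*)\cap D$ onto $\Theta$. So $\Theta<\kappa^+$ holds provided that $P(\R^*)\cap D$ has size at most $|\kappa|$ in $V[G]$. The following instance is known (\cite[Theorem 4.12]{ltw1}).

\begin{lemma}\label{count}
If $D\models\ADR$, then $\Theta<\kappa^+$.
\end{lemma}

\begin{proof}
Each set of reals $B$ of $D$ is given by a pair $(T,S)$ in some $V[G\res\xi]$ as in Fact \ref{dmt}. Suppose that $(T',S')\in V[G\res\xi]$ gives a set $B'$ which agrees with $B$ on $V[G\res\xi]$. Then $p[T]\cap p[S']$ and $p[T']\cap p[S]$ are empty in $V[G\res\xi]$, and hence in $V[G]$. So $B=B'$. Since $V[G\res\xi]$ has fewer than $\kappa$ sets of reals, the lemma follows.
\end{proof}

A set of reals in $D$ may depend on a part of $G$ which destroys $\ISP$. The next lemma removes this dependence. A similar step is taken in \cite[Section 2]{ltw2} using finite modifications of $G$, and it is there that the Largest Suslin Axiom has to be excluded. We use two mutually generic filters instead.

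\begin{lemma}\label{sym}
Let $B\subseteq\R^*$ be in $D$. Then there are $A\subseteq\R^*$ in $D$ and an infinite $\gamma<\kappa$ such that $B$ is Wadge reducible to $A$ and the following holds. Call a set \emph{invariant} if it is definable in $V[G]$ from $A$, $\langle\R_\xi:\gamma\le\xi\le\kappa\rangle$, and members of $V$. Then:
\begin{enumerate}
\item every invariant subset of $V$ belongs to $V$;
\item for $\gamma\le\xi<\kappa$, every subset of $V[G\res\xi]$ which is definable from invariant sets and members of $V[G\res\xi]$ belongs to $V[G\res\xi]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a formula $\varphi$, $v\in V$, and $z_0\in\R^*$ such that $B=B(z_0)$, where
$$
B(z):=\{x\in\R^*:V[G]\models\varphi(x,z,v,\R^*)\}.
$$
Write $z_0=\dot z^{g_0}$, where $g_0=G\res\eta$ and $\eta<\kappa$ is infinite. Let $\zeta$ be the Wadge rank of $B$. By homogeneity, some $p\in g_0$ forces in $\Col(\omega,{<}\kappa)$ that $B(\dot z)$ is in the derived model and has Wadge rank $\zeta$.

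The poset $\Col(\omega,\eta)$ is forcing equivalent to $(\Col(\omega,{<}\eta)/p)\times\Col(\omega,\eta)$. So we can write $V[G\res(\eta+1)]=V[g_0\times g_1\times h]$, where $g_1\subseteq\Col(\omega,{<}\eta)$ contains $p$. Interchanging $g_0$ and $g_1$ produces a $V$-generic filter $G'$ such that $G'\res\eta=g_1$ and $V[G'\res\xi]=V[G\res\xi]$ whenever $\eta<\xi\le\kappa$. The filters $G$ and $G'$ give the same sets $\R_\xi$ for $\xi\ge\eta+2$, and the same derived model. Hence, $B(z_1)$ is a member of $D$ of Wadge rank $\zeta$, where $z_1:=\dot z^{g_1}$.

Choose $\gamma\ge\eta+2$ below $\kappa$ so that each of $B(z_0)$ and $B(z_1)$ is reducible to the other, or to its complement, by a continuous function coded in $\R_\gamma$. Let $\mathcal B$ consist of the sets $f^{-1}[B(z_i)]$ and their complements, for $f$ continuous and coded in $\R_\gamma$. This family is the same for $i=0$ and $i=1$. Define
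$$
A:=\{z\oplus x:z\in\R_\gamma,\ B(z)\in\mathcal B,\ x\in B(z)\}.
$$
The map $x\mapsto z_0\oplus x$ reduces $B$ to $A$. The relations $B(z)=f^{-1}[B]$ and $B(z)=\R^*\setminus f^{-1}[B]$, for $z$ and $f$ in $\R_\gamma$, belong to $V[G\res\gamma]$ by (H). So they are coded by a real in $\R^*$. The set $A$ can be computed from this real and $B$, and thus $A\in D$.

For each $i<2$, $A$ is definable from $z_i$, $v$, $\R_\gamma$, and $\R^*$. So (2) follows from (H). Applying (H) to both $G$ and $G'$, we see that an invariant subset of $V$ lies in $V[g_0]\cap V[g_1]$. This intersection is $V$ by mutual genericity.
\end{proof}

From now on $A$ and $\gamma$ are as in Lemma \ref{sym}, for a set $B$ which will be specified in Theorems \ref{singular} and \ref{regular}. Subscripts $\xi$ are assumed to be at least $\gamma$. Let
$$
\langle Y_\alpha:\alpha<\Omega\rangle
$$
list without repetition, in their canonical order, the sets of reals which are ordinal definable from $A$ in $D$. This sequence is invariant.

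The \emph{trace} of a set $Z$ on $M$ is $Z\cap M$. If $M$ is a Turing ideal, then a strategy \emph{wins in $M$} if it belongs to $M$ and wins against every play of the opponent which lies in $M$. At most one player has such a strategy, and if one does, the game is \emph{determined in $M$}.

\begin{definition}
Let $\mu$ be a strong limit cardinal with $\gamma<\mu\le\kappa$. Let $\Lambda_\mu$ be the collection of subsets of $\R^*$ which agree on $\R_\mu$ with a set ordinal definable in $D$ from $A$ and a real in $\R_\mu$. We say that $\mu$ is \emph{good} if every member of $\Lambda_\mu$ is determined in $\R_\mu$.
\end{definition}

Note that $\kappa$ is good. The game in the next proof comes from Kechris and Solovay \cite{ks} and Kechris and Woodin \cite{kw}.

\begin{lemma}\label{club}
If $\cf(\kappa)>\omega$, then $V$ contains a club $C\subseteq\kappa$ of good cardinals.
\end{lemma}

\begin{proof}
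Work in $D$. We claim that for each real $r$ there is a real $t$ such that every set of reals ordinal definable from $A$ and $r$ is determined in every countable Turing ideal containing $t$. Suppose that this fails for $r$. For each $t$, let $S(t)$ be the first set ordinal definable from $A$ and $r$ which is undetermined in some countable Turing ideal $M$ containing $t$. For such an $M$, if $t\le_Tt'\in M$, then $S(t')=S(t)$.

Consider the game in which I plays reals $a,x$ and II plays reals $b,y$, digit by digit, and I wins iff $x\oplus y\in S(a\oplus x\oplus b\oplus y)$. Let $s$ be a winning strategy, say for I, and let $M$ be a countable Turing ideal containing $s$ in which $S(s)$ is undetermined. If II plays $b=s$ and any $y\in M$, then the run lies in $M$ and computes $s$, so $x\oplus y\in S(s)$. This gives a strategy recursive in $s$ which wins $S(s)$ in $M$, a contradiction. The case of player II is symmetric.

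By countable choice in $D$, for each $\xi<\kappa$ there is a least $\xi'<\kappa$ such that every $r\in\R_\xi$ has such a $t$ in $\R_{\xi'}$. The map $\xi\mapsto\xi'$ is invariant, so it is in $V$.  Let $C$ be the set of strong limit cardinals in $(\gamma,\kappa)$ closed under it.
\end{proof}

A function $\ell$ on the reals is \emph{Lipschitz} if $\ell(x)\res n$ depends only on $x\res n$. We identify such functions with reals which code them.

\begin{definition}
For $Z,W\subseteq\R^*$ and $\xi\le\mu\le\kappa$, let $Z\le^\mu_\xi W$ mean that for some Lipschitz $\ell\in\R_\xi$, the set $Z$ agrees on $\R_\mu$ with $\ell^{-1}[W]$ or with its complement. We write $\le^\mu$ for $\le^\mu_\mu$.
\end{definition}

These relations are preorders, and they depend only on traces on $\R_\mu$. If $\xi\le\nu\le\mu$, then $Z\le^\mu_\xi W$ implies $Z\le^\nu_\xi W$. The class $\Lambda_\mu$ is closed downwards under $\le^\mu$. Every member of $\Lambda_\mu$ is $\le^\mu$ some $Y_\alpha$, by a map of the form $x\mapsto r\oplus x$.

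In the \emph{Lipschitz game} for $(Z,W)$, I plays $x$, II plays $y$, and II wins iff $x\in Z\Leftrightarrow y\in W$. A winning strategy for II reduces $Z$ to $W$, and one for I reduces $W$ to the complement of $Z$.

\begin{lemma}\label{compare}
Let $\mu$ be good, $Z,W\in\Lambda_\mu$, and $\xi<\mu$. Then there is $\xi'\in[\xi,\mu)$ such that for all $Z'\le^\mu_\xi Z$ and $W'\le^\mu_\xi W$, some strategy in $\R_{\xi'}$ wins the Lipschitz game for $(Z',W')$ in $\R_\mu$. Consequently:
\begin{enumerate}
\item if $Z'\le^\mu W'$, then $Z'\le^\mu_{\xi'}W'$;
\item if $Z'\not\le^\mu W'$, then $W'\le^\mu_{\xi'}Z'$, and $Z'\not\le^\nu W'$ whenever $\xi'\le\nu\le\mu$.
\end{enumerate}
In particular, $\le^\mu$ is total on $\Lambda_\mu$.
\end{lemma}

\begin{proof}
We may assume that $Z$ and $W$ are ordinal definable in $D$ from $A$ and a real in $\R_\mu$. Using an enumeration of $\R_\xi$ in $\R_\mu$, list the games in question, up to their traces on $\R_\mu$, in a sequence $\langle H_n:n<\omega\rangle$ which is definable in the same way. The set $P$ of $n$ such that I wins $H_n$ in $\R_\mu$ is coded in $\R_\mu$, by Lemma \ref{sym}(2).

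If $P\ne\emptyset$, consider the game in which II names some $n\in P$ and then $H_n$ is played. Its payoff set is in $\Lambda_\mu$, and II cannot win it in $\R_\mu$. So I wins it in $\R_\mu$, by a strategy which computes suitable strategies for all of the games $H_n$ with $n\in P$. The same argument with the roles reversed applies to $\omega\setminus P$. Choose $\xi'$ so that $\R_{\xi'}$ contains both strategies. For (1) and (2), apply the conclusion to $W'$ and to its complement.
\end{proof}

The last lemma of this section is a local form of the Martin--Monk theorem.

\begin{lemma}\label{wf}
If $\mu$ is good and $\cf(\mu)>\omega$, then $\le^\mu$ is well-founded on $\Lambda_\mu$.
\end{lemma}

\begin{proof}
Suppose not, and fix $Y_\alpha$ in the ill-founded part. For $\xi<\mu$, let $I_\xi$ be the collection of $Z\le^\mu_\xi Y_\alpha$ in the ill-founded part. We first show that some $I_\xi$ contains an infinite descending sequence. Otherwise each $I_\xi$ has a least element. Let $\xi_0:=\gamma$, and let $\xi_{n+1}$ be least such that $I_{\xi_{n+1}}$ has an element strictly below all of $I_{\xi_n}$. This sequence is invariant, so it is in $V$ and is bounded by some $\xi<\mu$. Then $I_\xi$ contains an infinite descending sequence after all.

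Let $\langle Z_n:n<\omega\rangle$ be such a sequence. By Lemma \ref{compare}, there is $\xi'\in[\xi,\mu)$ such that $\R_{\xi'}$ contains strategies $\tau^0_n$ and $\tau^1_n$ for player I satisfying, for all $y\in\R_\mu$,
$$
\tau^0_n(y)\in Z_n\iff y\in Z_{n+1}\iff\tau^1_n(y)\notin Z_n.
$$
Consider the tree of attempts to choose in $\R_{\xi'}$ such strategies, along with the reductions of the sets $Z_n$ to $Y_\alpha$. It belongs to $V[G\res\xi']$ by Lemma \ref{sym}(2), and so it has a branch there. Thus, we may assume that the whole sequence of strategies is coded in $\R_\mu$.

Each $e\in2^\omega$ determines unique reals $x_n$ such that $x_n=\tau_n^{e(n)}(x_{n+1})$ for all $n$. They are recursive in $e$ and the sequence of strategies. Let $F$ be the set of $e$ for which $x_0\in Z_0$. Then $F\in\Lambda_\mu$, and changing exactly one digit of $e\in\R_\mu$ changes whether $e\in F$.

Now consider the game with payoff set $F$ in which the players take turns appending nonempty binary strings. Any strategy for either player computes two runs following it whose outcomes differ in exactly one digit: start the two runs with different digits, and copy the moves of the strategy from each run into the other. So this game is undetermined in $\R_\mu$, which is a contradiction.
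\end{proof}

\section{$\ISP$ and singular cardinals}

We recall the terminology for guessing models. Let $N\prec H(\theta)$, where $\theta\ge\omega_2$ is regular, $|N|=\omega_1$, and $\omega_1\subseteq N$. A set $x\subseteq N$ is \emph{bounded} if it is included in a member of $N$.

\begin{definition}
Such a model $N$ is \emph{guessing} if the following holds: whenever $x\subseteq N$ is bounded and $x\cap y\in N$ for every countable $y\in N$, there is $x^*\in N$ with $x^*\cap N=x$. The principle $\ISP$ states that for each regular $\theta\ge\omega_2$, there are stationarily many guessing $N\prec H(\theta)$.
\end{definition}

\begin{thm}[Krueger {\cite[Theorem 1.4]{krueger}}]\label{iu}
If $N$ is guessing, then every bounded countable subset of $N$ is included in a countable member of $N$.
\end{thm}

Suppose that $N$ is guessing and $\rho\in N$ is an ordinal of uncountable cofinality. The closure of a countable set of ordinals is countable, so by Theorem \ref{iu}, $N\cap\rho$ is closed under countable suprema. Therefore, $\sup(N\cap\rho)$ has cofinality $\omega_1$, and $N$ includes a club subset of it.

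The next lemma is a variant of arguments in \cite{vialecovering}, \cite{viale}, and \cite[Section 2]{krueger}. Its proof takes place in $V$.

\begin{lemma}\label{matrix}
Assume $\ISP$, and let $\mu>2^\omega$ be a cardinal of cofinality $\omega$. Then there is no matrix $\langle K(n,i):n<\omega,\ i<\mu^+\rangle$ of sets of size less than $\mu$ such that:
\begin{enumerate}
\item each $i$ is the increasing union of $\langle K(n,i):n<\omega\rangle$;
\item if $k\in K(n,i)$, then $K(n,k)\subseteq K(n,i)$;
\item for all $k<i$ and $n$, there is $m$ such that $K(n,i)\cap k\subseteq K(m,k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $K$ is such a matrix. Given a countable $x\subseteq\mu^+$, the sequence $\langle K(n,i)\cap x:n<\omega\rangle$ is the same for unboundedly many $i$. Let $i_x$ be one of them. By (1) and (2), for each $i\ge i_x$ we have $K(n,i)\cap x=K(n,i_x)\cap x$ for all large $n$.

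Let $N$ be a guessing model containing $K$ and the map $x\mapsto i_x$, and let $\delta:=\sup(N\cap\mu^+)$. For each countable $x\subseteq\mu^+$ in $N$, there is a least $n_x$ such that $K(n,\delta)\cap x\in N$ for all $n\ge n_x$. If $x\subseteq y$, then $n_x\le n_y$. By Theorem \ref{iu}, any countably many of these sets $x$ are included in a single one. So the integers $n_x$ are bounded.

Choose $n$ above the bound such that $K(n,\delta)\cap N$ is cofinal in $\delta$. Since $N$ is guessing, there is $S\subseteq\mu^+$ in $N$ with $S\cap N=K(n,\delta)\cap N$. Then $S$ is unbounded in $\mu^+$. Pick $k\in N\cap\mu^+$ with $|S\cap k|=\mu$, and a countable $x\subseteq S\cap k$ in $N$ which is not included in any $K(m,k)$. Then $x\subseteq K(n,\delta)\cap k$, contrary to (3).
\end{proof}

The idea of extracting such a matrix from countable choice in the derived model is due to Wilson (see \cite[Section 2]{ltw2}). Lemma \ref{compare} lets us do this at every good cardinal.

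\begin{proposition}\label{few}
Assume $\ISP$, and let $\mu$ be good with $\cf(\mu)=\omega$. Then the equivalence relation on $\Omega$ given by $Y_\alpha\cap\R_\mu=Y_\beta\cap\R_\mu$ belongs to $V$ and has at most $\mu$ classes there.
\end{proposition}

\begin{proof}
This relation is invariant, and so is the relation $Y_\alpha\le^\mu_\xi Y_\beta$ in the variables $\alpha$, $\beta$, $\xi$. So both are in $V$.

Fix $\beta$ and $\xi<\mu$. By Lemma \ref{sym}(2), $V[G\res\xi]$ contains a map from a subset of $\R_\xi\times2$ onto the set of classes of those $\alpha$ with $Y_\alpha\le^\mu_\xi Y_\beta$. So in $V$ there are at most $2^{|\xi|}<\mu$ such classes. Hence, at most $\mu$ classes lie $\le^\mu$-below any given one.

Suppose that there are more than $\mu$ classes. Since $\le^\mu$ is total, we can choose in $V$ a sequence $\langle\beta_i:i<\mu^+\rangle$ such that the sets $Y_{\beta_i}$ are strictly $\le^\mu$-increasing. Fix $\langle\mu_n:n<\omega\rangle\in V$ increasing and cofinal in $\mu$ with $\mu_0\ge\gamma$, and define
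$$
K(n,i):=\{k<i:Y_{\beta_k}\le^\mu_{\mu_n}Y_{\beta_i}\}.
$$
This matrix is in $V$, and its entries have size less than $\mu$. Properties (1) and (2) of Lemma \ref{matrix} are clear, and (3) follows from Lemma \ref{compare}(1). This is a contradiction.
\end{proof}

We pass to uncountable cofinalities by the counting argument from Silver's theorem on singular cardinals.

\begin{thm}\label{singular}
Assume $\ISP$. If $\kappa$ is a singular limit of Woodin cardinals, then $\Theta^{D(V,\kappa)}<\kappa^+$.
\end{thm}

\begin{proof}
By Lemma \ref{count}, we may assume that $\ADR$ fails in $D$. By Fact \ref{adr} and Lemma \ref{sym}, we can choose $A$ so that in $D$, every set of reals is ordinal definable from $A$ and a real. Then every set of reals of $D$ is a Lipschitz preimage of some $Y_\alpha$. So it is enough to prove that $|\Omega|\le\kappa$.

If $\cf(\kappa)=\omega$, this is Proposition \ref{few} for $\mu=\kappa$. Suppose that $\rho:=\cf(\kappa)$ is uncountable, and work in $V$. By Lemma \ref{club}, fix an increasing continuous sequence $\langle\mu_i:i<\rho\rangle$ of good cardinals which is cofinal in $\kappa$. For each $i<\rho$ of cofinality $\omega$, Proposition \ref{few} gives a function $c_i:\Omega\to\mu_i$ such that $c_i(\alpha)=c_i(\beta)$ iff $Y_\alpha$ and $Y_\beta$ agree on $\R_{\mu_i}$.

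By Fodor's lemma, for each $\alpha<\Omega$ there is a stationary set $S_\alpha\subseteq\rho$ on which the function $i\mapsto c_i(\alpha)$ is bounded below $\kappa$. Since $S_\alpha$ is unbounded, the restriction of this function to $S_\alpha$ determines $Y_\alpha$, and hence $\alpha$. As $\kappa$ is a strong limit, there are only $\kappa$ bounded partial functions from $\rho$ to $\kappa$. So $|\Omega|\le\kappa$.
\end{proof}

\section{Guessing and fullness}

In this section $\kappa$ is regular, and hence inaccessible. Fix $C$ as in Lemma \ref{club}. The collapse is $\kappa$-Knaster, so it preserves stationary subsets of $\kappa$. In $V[G]$ we have $\kappa=\omega_1$, every real is in $\R^*$, and the sets $\R_\xi$ for $\xi<\kappa$ form a continuous chain of countable sets. So by Fodor's lemma, any choice of a real in $\R_\mu$ for stationarily many $\mu$ is constant on a stationary set.

The following is a version of Martin's envelope, which was used in the study of derived models by Wilson \cite{wilson}.

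\begin{definition}
Let $\mathcal E$ be the collection of $Y\subseteq\R^*$ in $V[G]$ such that for each $\xi<\kappa$, $Y$ agrees on $\R_\xi$ with some $Y_\alpha$. The \emph{code} of $Y\in\mathcal E$ is the function which sends $\xi\in[\gamma,\kappa)$ to the least such $\alpha$.
\end{definition}

Note that $\mathcal E\subseteq\Lambda_\mu$ for all $\mu\in C$. The cone argument in the proof of (3) below goes back to Kunen and Martin (see \cite{jackson}).

\begin{lemma}\label{env}
The collection $\mathcal E$ has the following properties.
\begin{enumerate}
\item Every code is in $V$, and so is the set of all codes.
\item The relation $\le^\kappa$ is total on $\mathcal E$ and has no greatest element.
\item Suppose that $Z\subseteq\R^*$, $\ell$ is Lipschitz, and for unboundedly many $\xi<\kappa$, $Z$ agrees on $\R_\xi$ with some $\ell^{-1}[Y_\alpha]$. Then $Z=\ell^{-1}[Y]$ for some $Y\in\mathcal E$.
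\end{enumerate}
\end{lemma}

\begin{proof}
(1) A proper initial segment of a code is an initial segment of the code of some $Y_\alpha$. So it is invariant, and lies in $V$. A $\kappa$-Knaster forcing adds no new sequence of length $\kappa$ whose proper initial segments all lie in $V$. Thus, the set of codes is an invariant subset of $V$.

(2) Two members of $\mathcal E$ are $\le^\mu$-comparable for every $\mu\in C$. By Fodor's lemma, one reduction works for unboundedly many $\mu$, so they are $\le^\kappa$-comparable. Let $\ell_x$ be the Lipschitz function coded by $\langle x(1),x(2),\ldots\rangle$, and for $Y\in\mathcal E$ define
$$
Y^+:=\{x\in\R^*:x(0)=0\Leftrightarrow\ell_x(x)\notin Y\}.
$$
Then $Y^+\in\mathcal E$, and $Y^+\not\le^\kappa Y$ by diagonalization.

(3) For $t\in\R^*$, let $h(t)$ be the least $\alpha$ such that $Z$ and $\ell^{-1}[Y_\alpha]$ agree on the reals recursive in $t$. For $x\in\R^*$, let $P_x:=\{t:x\in Y_{h(t)}\}$. If $\mu\in C$ and $x,\ell\in\R_\mu$, then $P_x\in\Lambda_\mu$, because in computing $h$ on $\R_\mu$ we can replace $Z$ by a single set $\ell^{-1}[Y_\alpha]$. So $P_x$ is determined in $\R_\mu$, and by Fodor's lemma $P_x$ is determined. Being closed under Turing equivalence, $P_x$ either includes or is disjoint from a Turing cone.

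Let $Y$ be the set of $x$ such that $P_x$ includes a cone. On any countable set, $Y$ agrees with $Y_{h(t)}$ for a cone of $t$. It follows that $Y\in\mathcal E$ and $Z=\ell^{-1}[Y]$.
\end{proof}

The preorder which $\le^\kappa$ induces on codes is invariant. So we can fix an infinite regular cardinal $\lambda$ and a strictly increasing cofinal sequence
$$
\langle E_k:k<\lambda\rangle
$$
in $(\mathcal E,\le^\kappa)$ whose sequence of codes is in $V$. This sequence is invariant. Let $\chi:=(2^{2^\kappa})^+$.

\begin{definition}
A \emph{hull} is a set $X\prec H(\chi)$ in $V$ of size less than $\kappa$ such that:
\begin{enumerate}
\item $X$ contains $\kappa$, $\gamma$, $C$, and names for $\langle Y_\alpha:\alpha<\Omega\rangle$ and $\langle E_k:k<\lambda\rangle$;
\item $X\cap V_\kappa=V_\mu$ for some ordinal $\mu=\mu_X$;
\item $X$ is closed under $\omega$-sequences in $V$.
\end{enumerate}
A hull $X$ is \emph{full} if for each $\alpha<\Omega$ there is $k\in X\cap\lambda$ with $Y_\alpha\le^{\mu_X}E_k$.
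\end{definition}

If $X$ is a hull, then $\mu_X\in C$ and $X[G]\prec H(\chi)[G]$. By the $\kappa$-chain condition, $X[G]\cap V=X$ and $X[G]\cap\R^*=\R_{\mu_X}$. The main result of this section is the following.

\begin{thm}\label{full}
Assume $\ISP$. Then every member of $H(\chi)$ belongs to a full hull.
\end{thm}

The case $\lambda<\kappa$ does not need $\ISP$. It corresponds to the theorem on the cofinality of $\Theta$ which is proven from mouse capturing in \cite[Section 4]{ltw2}.

\begin{lemma}\label{small}
If $\lambda<\kappa$, then every member of $H(\chi)$ belongs to a full hull.
\end{lemma}

\begin{proof}
Let $z\in H(\chi)$. In $V$, build a continuous chain $\langle X_\xi:\xi<\kappa\rangle$ of elementary substructures of $H(\chi)$ of size less than $\kappa$, containing $z$ and the required parameters, such that $V_\xi\cup{}^\omega X_\xi\subseteq X_{\xi+1}$. For stationarily many $\mu$ of cofinality $\lambda^+$, the set $X_\mu$ is a hull with $\mu_{X_\mu}=\mu$. Suppose that none of these hulls is full. Fix a surjection $e:\omega\to\lambda$ in $V[G\res(\lambda+1)]$, and let
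$$
Z:=\{\langle n\rangle^\frown x:n<\omega,\ x\in E_{e(n)}\}.
$$

Consider one such $\mu$. Since $\le^\mu$ is total, there is $\alpha$ such that $E_k\le^\mu Y_\alpha$ for all $k<\lambda$. The least $\xi$ with $E_k\le^\mu_\xi Y_\alpha$ is an invariant function of $k$, so a single $\xi$ with $\lambda<\xi<\mu$ works for all $k$. By Lemma \ref{sym}(2), we can choose the sequence of reductions in $V[G\res\xi]$. Combining them, we get a Lipschitz $\ell\in\R_\mu$ such that $Z$ agrees on $\R_\mu$ with $\ell^{-1}[Y_\beta]$, where
$$
Y_\beta=\{\langle0\rangle^\frown x:x\in Y_\alpha\}\cup\{\langle1\rangle^\frown x:x\in\R^*\setminus Y_\alpha\}.
$$

By Fodor's lemma, the same $\ell$ occurs for unboundedly many $\mu$. By Lemma \ref{env}(3), $Z\le^\kappa Y$ for some $Y\in\mathcal E$. Then $E_k\le^\kappa Y$ for all $k<\lambda$, contradicting Lemma \ref{env}(2).
\end{proof}

For the remaining case we need a way to refer to least upper bounds within $V$. Let $\nu\in C$, and let $a\subseteq\lambda$ be countable in $V$. A set is \emph{minimal for} $(\nu,a)$ if it is $\le^\nu$-least among those $Z\in\Lambda_\nu$ such that $Z\not\le^\nu E_k$ for all $k\in a$. Let $Q$ be the set of pairs $(\nu,a)$ for which a minimal set exists.

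For $q=(\nu,a)\in Q$, let $(\beta_q,\xi_q)$ be the lexicographically least pair, with $\xi_q<\nu$, such that some set minimal for $q$ is $\le^\nu_{\xi_q}Y_{\beta_q}$. Let $\mathcal W_q$ be the collection of all such minimal sets. For $\xi<\nu$ define
$$
\mathcal D(q,\xi):=\{Z:Z\le^\nu_\xi W\text{ for some }W\in\mathcal W_q\}.
$$
The following objects are invariant, and so belong to $V$. In each item $q=(\nu,a)$.
\begin{enumerate}
\item[(a)] The set $Q$, and the set of tuples $(k,k',\xi,\mu)$ such that $E_k\le^\mu_\xi E_{k'}$.
\item[(b)] The set of pairs $(q,k)$ such that some member of $\mathcal W_q$ is $\le^\nu E_k$.
\item[(c)] The function $o$, where $o(q,\xi,k)$ is the length of the preorder $\le^\nu$ on $\{Z\in\mathcal D(q,\xi):Z\le^\nu E_k\}$ if it is well-founded, and is $0$ otherwise.
\item[(d)] The sequence of preorders $(Q_\xi,\trianglelefteq_\xi)$. Here $Q_\xi$ is the set of $q\in Q$ such that $\xi_q\le\xi<\nu$ and all members of $\mathcal W_q$ are $\le^\nu_\xi$-equivalent. For $q'=(\nu',a')$, we let $q\trianglelefteq_\xi q'$ if $\nu\le\nu'$ and the families $\mathcal D(q,\xi)$ and $\mathcal D(q',\xi)$ have the same set of traces on $\R_\nu$.
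\end{enumerate}

\begin{proposition}\label{main}
Suppose that $\lambda\ge\kappa$. Let $\theta>2^\chi$ be regular, and let $N\prec H(\theta)$ be a guessing model which contains $\kappa$, $\lambda$, $C$, and the objects (a)--(d). Let $\mu:=\sup(N\cap\kappa)$. Then for each $\alpha<\Omega$ there is $k\in N\cap\lambda$ such that $Y_\alpha\le^\mu E_k$.
\end{proposition}

\begin{proof}
The cardinal $\mu$ is in $C$ and has cofinality $\omega_1$. So $\le^\mu$ is total and well-founded on $\Lambda_\mu$. Suppose that the conclusion fails for $Y=Y_\alpha$. Then $E_k\le^\mu Y$ for all $k\in N\cap\lambda$. For $\xi<\mu$ let
$$
\mathcal Z_\xi:=\{Z:Z\le^\mu_\xi Y\}.
$$

In $V$, enumerate $N\cap\lambda$ as $\langle k_j:j<\omega_1\rangle$. The least $\xi$ with $E_{k_j}\in\mathcal Z_\xi$ is an invariant function of $j$. The least $\xi'$ given by Lemma \ref{compare} for $Z=W=Y$ is an invariant function of $\xi$. So both functions are in $V$. Since $N\cap C$ includes a club subset of $\mu$, we can choose in $V$ an increasing continuous sequence $\langle\mu_i:i<\omega_1\rangle$ of members of $N\cap C$, cofinal in $\mu$, such that $E_{k_j}\in\mathcal Z_{\mu_i}$ whenever $j<i$, and for all $Z,Z'\in\mathcal Z_{\mu_i}$,
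\begin{equation}
Z\le^\mu Z'\iff Z\le^\mu_{\mu_i}Z'\iff Z\le^{\mu_i}Z'.\tag{$*$}
\end{equation}
Every set which is $\le^{\mu_i}Y$ agrees on $\R_{\mu_i}$ with a member of $\mathcal Z_{\mu_i}$. So by $(*)$, $\le^{\mu_i}$ is well-founded below $Y$.

We first show that $N$ can describe the least set above $\{E_{k_j}:j<i\}$ at level $\mu_i$, even though $\{k_j:j<i\}$ need not be in $N$. By Theorem \ref{iu}, fix a countable $y\subseteq\lambda$ in $N$ which includes $\{k_j:j<i\}$. Define
$$
a_i:=\{k\in y:E_k\le^{\mu_i}E_{k_j}\text{ for some }j<i\}.
$$
The total preorder on $y$ induced by $\le^{\mu_i}$ is in $N$, and $a_i$ is a well-founded initial segment of it. Such a segment is definable from the preorder and a countable ordinal. Since $\omega_1\subseteq N$, we have $a_i\in N$. Let $q_i:=(\mu_i,a_i)$, which is a member of $N$.

By $(*)$, $Y\not\le^{\mu_i}E_k$ for all $k\in a_i$. So $q_i\in Q$, and some member of $\mathcal Z_{\mu_i}$ is minimal for $q_i$. By Lemma \ref{compare} applied at $\mu_i$, all large enough $\xi<\mu_i$ have the following property: $\xi\ge\xi_{q_i}$, and some member of $\mathcal Z_\xi$ is $\le^{\mu_i}_\xi$-equivalent to every member of $\mathcal W_{q_i}$. The least such $\xi$ is an invariant function of $i$. By Fodor's lemma in $V$, there are $i_0<\omega_1$ and a stationary $S\subseteq\omega_1\setminus(i_0+1)$ such that
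$$
\xi:=\mu_{i_0}
$$
has this property for all $i\in S$. Note that $\xi\in N$, and $q_i\in Q_\xi$ for $i\in S$. For $i\in S$ fix a witness $Z_i\in\mathcal Z_\xi$. Then $\mathcal D(q_i,\xi)=\{Z:Z\le^{\mu_i}_\xi Z_i\}$. So by $(*)$ at $i_0$, the families
\begin{equation}
\mathcal D(q_i,\xi)\quad\text{and}\quad\{Z\in\mathcal Z_\xi:Z\le^\mu Z_i\}\tag{$**$}
\end{equation}
have the same set of traces on $\R_{\mu_i}$.

For $k\in N\cap\lambda$, let $\phi(k)$ be the length of $\le^\mu$ on $\{Z\in\mathcal Z_\xi:Z\le^\mu E_k\}$. The function $\phi$ is invariant, so it is in $V$. It is non-decreasing, since for $k<k'$ in $N\cap\lambda$, elementarity gives $\zeta\in N\cap\kappa$ with $E_k\le^\kappa_\zeta E_{k'}$. The preorder $\le^\mu$ on $\mathcal Z_\xi$ is induced by a relation on a subset of $\R_\xi\times2$ which lies in $V[G\res\xi]$. So the values of $\phi$ are less than $(2^{|\xi|})^+$. We split into two cases, and in each of them we use guessing to reach a contradiction.

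\smallskip

\emph{Case 1: $\phi$ is not eventually constant.} Let $i\in S$ and $j<i$. Since $Z_i$ is minimal for $q_i$ and $k_j\in a_i$, we have $E_{k_j}\le^\mu Z_i$ by $(*)$ and totality. It follows from $(*)$ and $(**)$ that
$$
\phi(k_j)=o(q_i,\xi,k_j).
$$
So on any countable subset of $N\cap\lambda$ in $V$, $\phi$ agrees with one of the functions $k\mapsto o(q_i,\xi,k)$, and these functions belong to $N$. Thus, the graph of $\phi$ is a bounded subset of $N$ whose intersection with each countable member of $N$ is in $N$.

Fix $\phi^*\in N$ with $\phi^*\cap N=\phi$. By elementarity, $\phi^*$ is a non-decreasing function from $\lambda$ into $(2^{|\xi|})^+$ which is not eventually constant. This is impossible, because $\lambda$ is regular and $(2^{|\xi|})^+<\kappa\le\lambda$.

\smallskip

\emph{Case 2: $\phi$ is constant from some $k^*\in N\cap\lambda$ on.} Then any member of $\mathcal Z_\xi$ which is $\le^\mu E_k$ for some $k\in N\cap\lambda$ is already $\le^\mu E_{k^*}$. After removing an initial segment of $S$, we have $k^*\in\{k_j:j<i\}$ for all $i\in S$. So for $i\in S$ we have $Z_i\not\le^\mu E_{k^*}$ by $(*)$, and hence $Z_i\not\le^\mu E_k$ for all $k\in N\cap\lambda$.

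Consider any $i,i'\in S$. By $(*)$ and the definition of $a_i$, $Z_{i'}\not\le^{\mu_i}E_k$ for all $k\in a_i$. So $Z_i\le^{\mu_i}Z_{i'}$ by minimality, and $Z_i\le^\mu Z_{i'}$ by $(*)$. Thus, the sets $Z_i$ are all $\le^\mu$-equivalent. By $(**)$, the sequence $\langle q_i:i\in S\rangle$ is $\trianglelefteq_\xi$-increasing. Define in $V$
$$
P:=\{q\in Q_\xi\cap N:q\trianglelefteq_\xi q_i\text{ for some }i\in S\}.
$$
If $y\in N$ is countable, then for all large $i\in S$, $P\cap y$ is the set of $\trianglelefteq_\xi$-predecessors of $q_i$ in $y$, which belongs to $N$. Fix $P^*\subseteq Q_\xi$ in $N$ with $P^*\cap N=P$. Any two predecessors of a member of $Q_\xi$ are comparable. So by elementarity, $P^*$ is a $\trianglelefteq_\xi$-chain whose first coordinates are unbounded in $\kappa$.

We form a tree with one level for each of these first coordinates $\nu$. Choose in $V$ a pair $q=(\nu,a)\in P^*$ for each such $\nu$. The nodes at level $\nu$ are the traces on $\R_\nu$ of the $\le^\nu_\xi$-greatest members of $\mathcal D(q,\xi)$. The levels are nonempty because $q\in Q_\xi$. By the definition of $\trianglelefteq_\xi$, the restriction of a node to a lower level is a node. Each node at level $\nu$ is the trace of $\ell^{-1}[Y_{\beta_q}]$ or of its complement, for some $\ell\in\R_\xi$. So by Lemma \ref{sym}(2), the tree has an isomorphic copy in $V[G\res\xi]$ whose levels have size at most $(2^{|\xi|})^V$. In that model $\kappa$ is inaccessible.

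By a theorem of Kurepa, a tree of regular height $\kappa$ whose levels have size less than a fixed cardinal below $\kappa$ has a cofinal branch (\cite[Proposition 7.9]{kanamori}). Let $W\subseteq\R^*$ be the union of a cofinal branch of our tree. As $\R_\xi$ is countable in $V[G]$, the same $\ell$ occurs at unboundedly many levels of the branch. So by Lemma \ref{env}(3), $W\le^\kappa_\zeta E_k$ for some $\zeta<\kappa$ and $k<\lambda$.

It follows that whenever $q=(\nu,a)\in P^*$ and $\nu>\zeta$, some member of $\mathcal W_q$ is $\le^\nu E_k$. This statement about $\zeta$ and $k$ can be expressed using $P^*$ and the set (b). By elementarity, it holds for some $\zeta$ and $k$ in $N$. Now take $i\in S$ such that $\mu_i>\zeta$ and $k\in a_i$. Since $q_i\in P^*$, some set which is minimal for $q_i$ is $\le^{\mu_i}E_k$. This contradicts the definition of a minimal set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{full}]
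Let $z\in H(\chi)$. By Lemma \ref{small}, we may assume that $\lambda\ge\kappa$. Using $\ISP$, choose $N$ as in Proposition \ref{main} which also contains $z$, $H(\chi)$, and the parameters required of a hull. Work in $V$. Let $\mu:=\sup(N\cap\kappa)$, let $\mathcal F$ be the set of all functions from $V_\kappa$ to $H(\chi)$, and define
$$
X:=\{f(u):f\in N\cap\mathcal F,\ u\in V_\mu\}.
$$
Then $N\cap H(\chi)\subseteq X\prec H(\chi)$ and $|X|<\kappa$. For $f\in N\cap\mathcal F$ and $\xi\in N\cap\kappa$, the rank of $f[V_\xi]\cap V_\kappa$ lies in $N\cap\kappa$. So $X\cap V_\kappa=V_\mu$.

Consider a sequence $\langle f_n(u_n):n<\omega\rangle$ of members of $X$. By Theorem \ref{iu}, $N$ contains a sequence $\langle g_m:m<\omega\rangle$ of members of $\mathcal F$ such that each $f_n$ equals some $g_{m(n)}$. As $\cf(\mu)=\omega_1$, the sequence $w:=\langle(m(n),u_n):n<\omega\rangle$ is in $V_\mu$. Our sequence is definable from $w$ and $\langle g_m:m<\omega\rangle$, so it belongs to $X$. Hence, $X$ is a hull, and it is full by Proposition \ref{main}.
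\end{proof}

\section{$\ISP$ and $\ADR$}

A full hull supplies countably many measures with which to form a Martin--Solovay tree. This step adapts the method of Martin and Woodin \cite{mw}, in the form which Wilson used at weakly compact cardinals (\cite{wilson}; see also \cite[Section 3]{ltw2}).

\begin{thm}\label{regular}
Assume $\ISP$. If $\kappa$ is a regular limit of Woodin cardinals, then $D(V,\kappa)\models\ADR$.
\end{thm}

\begin{proof}
By Fact \ref{adr}, it suffices to show that if $T\in D$ is a tree on $\omega\times\delta$, where $\delta<\Theta$, then $p[T]$ is co-Suslin in $D$. For $u\in\omega^n$, let $T_u:=\{s\in\delta^n:(u,s)\in T\}$.

Apply Lemma \ref{sym} to a set $B\in D$ which codes a prewellordering of length $\delta$. By the coding lemma, $D$ contains a surjection $x\mapsto B_x$ from $\R^*$ onto $P(\delta^{<\omega})\cap D$ which is ordinal definable from $A$ and a real. Absorbing the real into the argument $x$, we may assume that it is ordinal definable from $A$. So for each $s\in\delta^{<\omega}$, the set $\{x:s\in B_x\}$ is one of the sets $Y_\alpha$. By Theorem \ref{full}, fix a full hull $X$ such that $T$ and the map $x\mapsto B_x$ are in $X[G]$. Let $\mu:=\mu_X$.

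Let $s\in\delta^n$. By fullness, there is $Y^s\subseteq\R^*$ in $X[G]$ which agrees on $\R_\mu$ with $\{x:s\in B_x\}$. Since $X[G]\cap\R^*=\R_\mu$ and $X[G]\cap\kappa=\mu$, elementarity shows that $Y^s$ is unique and belongs to $\mathcal E$. Its code $b_s$ is in $X[G]\cap V=X$. The map $s\mapsto b_s$ is invariant, because $b_s$ is the only code in $X$ of a set with this trace. So this map is in $V$. Define
$$
U_s:=\{B_x\cap\delta^n:x\in Y^s\}.
$$
Then $U_s\in X[G]$, and for every $J\subseteq\delta^n$ in $D\cap X[G]$,
\begin{equation}
J\in U_s\iff s\in J.\tag{$\dagger$}
\end{equation}
By $(\dagger)$ and elementarity, $U_s$ is an ultrafilter on $P(\delta^n)\cap D$, every subfamily of $U_s$ which is countable in $V[G]$ has nonempty intersection, and $U_t$ projects to $U_s$ whenever $t$ extends $s$.

The functions $F:\delta^n\to\Theta$ in $D$ are therefore prewellordered modulo $U_s$. Let $[F]_s$ be the rank of $F$, and let $\Theta_s$ be the set of all such ranks. For $t$ extending $s$, composition with the projection induces a map $j_{s,t}:\Theta_s\to\Theta_t$. This system of ordinals and maps is invariant, and so belongs to $V$.

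We claim that in $V[G]$ there do not exist $f\in\delta^\omega$ and ordinals $h_n\in\Theta_{f\res n}$ such that for all $n$,
$$
h_{n+1}<j_{f\res n,f\res(n+1)}(h_n).
$$
The tree of attempts to build such objects is in $V$. So if they exist, then we can find them in $V$. By the countable closure of $X$, the sequence $\langle b_{f\res n}:n<\omega\rangle$ is then in $X$, and hence $\langle U_{f\res n}:n<\omega\rangle\in X[G]$. Choose functions $F_n$ representing the ordinals $h_n$, and let
$$
J_{n+1}:=\{t\in\delta^{n+1}:F_{n+1}(t)<F_n(t\res n)\}\in U_{f\res(n+1)}.
$$
There is no $f'\in\delta^\omega$ such that $f'\res n\in J_n$ for all $n\ge1$. By elementarity, $X[G]$ contains a sequence of sets $J'_n\in U_{f\res n}$ with the same property. But $f\res n\in J'_n$ for all $n\ge1$ by $(\dagger)$. This proves the claim.

In $V$ there are fewer than $\kappa$ pairs $(b_s,|s|)$, and such a pair determines $U_s$. Choose $\xi<\kappa$ such that $V[G\res\xi]$ contains $T$ and a sequence $\langle s_m:m<\omega\rangle$ for which every $U_s$ equals some $U_{s_m}$. Let $S$ be the tree whose branches are the pairs $(x,h)$ such that $h(m)\in\Theta_{s_m}$ for all $m$, and
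$$
h(m')<j_{s,t}(h(m))
$$
whenever $t$ is an immediate extension of $s$, $U_s=U_{s_m}$, $U_t=U_{s_{m'}}$, and $T_{x\res|t|}\in U_t$. This is a closed condition on $(x,h)$, and $S\in V[G\res\xi]$ by Lemma \ref{sym}(2).

Suppose that $x\in\R^*\setminus p[T]$. Then the rank function of the tree $\bigcup_nT_{x\res n}$ is in $D$. Extend it by $0$ to $\delta^{<\omega}$, and let $F_n$ be its restriction to $\delta^n$. The function $h(m):=[F_{|s_m|}]_{s_m}$ shows that $x\in p[S]$.

Conversely, suppose that $(x,f)\in[T]$ and $(x,h)\in[S]$. By $(\dagger)$, $T_{x\res n}\in U_{f\res n}$ for all $n$. Choose $m(n)$ with $U_{f\res n}=U_{s_{m(n)}}$. Then $f$ and the ordinals $h_n:=h(m(n))$ contradict the claim.

Thus, $p[S]=\R^*\setminus p[T]$. By Fact \ref{dmt}, $p[T]$ is co-Suslin in $D$.
\end{proof}

\begin{corollary}\label{final}
Assume $\PFA$, or just $\ISP$. Then $\Theta^{D(V,\kappa)}<\kappa^+$ for every limit $\kappa$ of Woodin cardinals. If $\kappa$ is regular, then in addition $D(V,\kappa)\models\ADR$.
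\end{corollary}

\begin{proof}
By \cite{vialeweiss}, $\PFA$ implies $\ISP$. The singular case is Theorem \ref{singular}. The regular case follows from Theorem \ref{regular} and Lemma \ref{count}.
\end{proof}

Since $\Theta_0\le\Theta$, this includes Wilson's conjecture. We end with a consequence which does not mention forcing axioms.

\begin{corollary}
The conclusions of Corollary \ref{final} hold for every limit $\kappa$ of Woodin cardinals which lies above a supercompact cardinal.
\end{corollary}

\begin{proof}
Some poset of size less than $\kappa$ forces $\PFA$. It preserves $\kappa^+$, whether $\kappa$ is regular, and a tail of the Woodin cardinals below $\kappa$. By absorption, it has a generic filter $g$ such that $V[G]$ is a $\Col(\omega,{<}\kappa)$-extension of $V[g]$ with the same $\R^*$. Then $V[g](\R^*)=V(\R^*)$, so the two derived models coincide. Apply Corollary \ref{final} in $V[g]$.
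\end{proof}

\end{document}
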